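\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
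\newcommand{\cZ}{\mathcal{Z}}

\title{\bf Classification of equivariant instantons on the cone over the Aloff-Wallach space $X_{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the $\mathrm{SU}(3)$-equivariant Hermitian Yang-Mills instantons on the Calabi-Yau cone over the Aloff-Wallach space $X_{1,1}$, in every rank and without imposing boundary conditions. Every solution has bounded Higgs fields, apart from a single term $r^{-6}\Xi$, and tends to a scale-invariant instanton at infinity. The moduli space of solutions with a given limit is homeomorphic to an explicit space of pairs: a point of a slice in the variety of equivariant representations of the Heisenberg algebra, and a weighted flag of subrepresentations. The instantons with finite action near the apex form the slice itself, and we determine their limits at the apex algebraically. This extends Kronheimer's description of four-dimensional instantons by nilpotent orbits and Slodowy slices. The proofs cover all compact homogeneous Sasaki manifolds of dimension at least five, as well as the equivariant matrix equations on cones over arbitrary Sasaki-Einstein manifolds of these dimensions. The fundamental representation of $\mathrm{SU}(3)$ yields the conifold and its small resolution.
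\end{abstract}

\tableofcontents

\section{Introduction}

Instanton equations in more than four dimensions \cite{CDFN,HN} enter the supersymmetry conditions of string compactifications. Calabi-Yau cones are among the few backgrounds on which their solutions can be studied explicitly. If the base of the cone is a coset space, equivariance organizes the gauge field into a quiver representation \cite{AGP}, and the Hermitian Yang-Mills (HYM) equations become matrix equations in the radial variable. Such Sasakian quiver gauge theories have been constructed for orbifolds of $S^3$ and $S^5$ \cite{LPS,LPSS}, for $T^{1,1}$ \cite{T11}, for the seven-sphere \cite{S7} and for the Aloff-Wallach space $X_{1,1}$ \cite{G16}.

Over $S^3$ the matrix equations are Nahm's equations, whose moduli spaces are well understood. Building on Donaldson's work \cite{Don}, Kronheimer identified the instantons that join two scale-invariant solutions with the intersection of a nilpotent orbit and a Slodowy slice \cite{KrN}. Semisimple boundary values lead to the other adjoint orbits and to resolutions of the nilpotent ones \cite{KrS,Biq,Kov,AB}.

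In higher dimensions the picture has been incomplete. Sperling \cite{Sp} adapted the method to the matrix equations of \cite{HN,IP} on a general Calabi-Yau cone, with semisimple boundary values. Geipel and Sperling \cite{GS} described an injective map from that moduli space to a diagonal orbit and left its surjectivity open. They also related boundary values that come from representations of $\mathfrak{su}(n+1)$ to orbits of commuting nilpotent tuples. As they point out, a general scale-invariant solution does not come from such a representation, which obstructs a direct use of Kronheimer's analysis. For $X_{1,1}$, Geipel \cite{G16} found that the Higgs fields obey a Heisenberg relation instead of commuting. He gave local solutions and a description as an infinite-dimensional K\"ahler quotient, and left the description by orbits open. Invariant instantons with gauge groups $\mathrm{U}(1)$ and $\mathrm{SO}(3)$ on the resolution $T^*\C P^2$ of this cone are studied in \cite{AMW}.

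In this article we determine all solutions, for gauge group $\mathrm{U}(k)$ with arbitrary $k$. No asymptotic behaviour is assumed. We prove that every instanton tends to a scale-invariant solution $T$ at infinity. The instantons with limit $T$ form the space
\begin{equation*}
\cM(T)\ \cong\ \big\{(W,F)\ :\ W\in S_T,\quad F \text{ a real-weighted flag of subrepresentations of } W\big\},
\end{equation*}
where $S_T$ is an explicit affine variety of quiver representations (Theorem \ref{thm:main}). The weights of $F$ vanish exactly when the action near the apex is finite. In that case we also compute the limit at the apex from $W$ (Theorem \ref{thm:apex}). A flat limit at the apex singles out one adjoint orbit (Corollary \ref{cor:orbit}), which gives the description sought in \cite{G16}. The same theorems classify the equivariant solutions of the equations of \cite{Sp,GS}.

Several of our tools are classical. The convexity argument for the real equation is Donaldson's \cite{Don}, the use of a slice is Kronheimer's \cite{KrN}, and the a priori bound uses a barrier of Keller-Osserman type \cite{Kel,Oss}. Theorem \ref{thm:apex} is a quiver counterpart of the results of Chen and Sun on tangent cones of reflexive sheaves \cite{CS1,CS2}, which we do not use. Two observations make the classification possible. Equivariance forces the Higgs fields to be nilpotent, which bounds all solutions. Moreover, a one-sided inequality gives exponential convergence at infinity even when the limit is a degenerate critical point.

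The article is organized as follows. Section \ref{sec:geo} derives the matrix equations, and Section \ref{sec:asym} establishes the asymptotics of their solutions. Section \ref{sec:moduli} contains the classification. Section \ref{sec:apex} treats the limit at the apex and the examples $\underline{\mathbf 3}$, $\underline{\mathbf 6}$ and $\underline{\mathbf 8}$. Some technical arguments are collected in the appendix.

\section{Geometry and equivariant connections}\label{sec:geo}

\subsection{The Aloff-Wallach space $X_{1,1}$}

We follow the conventions of \cite{HILP,G16}. In terms of matrix units $e_{ij}$, the generators of $\mathrm{SU}(3)$ are
\begin{equation}
\begin{gathered}
I_{\bar1}=-\sqrt2\,e_{13},\qquad I_{\bar2}=-\sqrt2\,e_{21},\qquad I_{\bar3}=-e_{23},\qquad I_\alpha=-I_{\bar\alpha}^\dagger,\\
I_7=\im\diag(0,-1,1),\qquad I_8=\tfrac{\im}{\sqrt3}\diag(2,-1,-1),
\end{gathered}
\end{equation}
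with dual forms $\Theta^{\bar\alpha}$, $\Theta^\alpha$, $\eta=e^7$ and $e^8$. The space $X_{1,1}$ is the quotient of $\mathrm{SU}(3)$ by the circle $H$ generated by $I_8$. With $\tau=\ln r$ and $\Theta^4=\diff\tau-\im\eta$, its Calabi-Yau cone has the holomorphic coframe $\Theta^1,\dots,\Theta^4$ and the K\"ahler form $\Omega=-\frac{\im}{2}r^2\sum_\alpha\Theta^\alpha\wedge\Theta^{\bar\alpha}$.

An equivariant Hermitian bundle of rank $k$ is determined by a unitary representation of $H$ on $E=\C^k$. Thus $E=\bigoplus_qE_q$, where $-\sqrt3\,\im I_8$ acts on $E_q$ as the integer $q$, and we set $k_q=\dim E_q$. After gauging away the radial component, an invariant connection reads
\begin{equation}\label{eq:conn}
\mathcal A=I_8\,e^8+\sum_{\alpha=1}^3\big(Y_\alpha\Theta^{\bar\alpha}-Y_\alpha^\dagger\Theta^\alpha\big)-\im\Phi\,\eta ,\qquad \Phi=\Phi^\dagger .
\end{equation}
The fields $Y_\alpha$ and $\Phi$ depend only on $\tau$; in \cite{G16} they are called $Y_{\bar\alpha}$ and $\im X_7$. Equivariance means that $Y_1$ maps $E_q$ to $E_{q+3}$, that $Y_2$ maps $E_q$ to $E_{q-3}$, and that $Y_3$ and $\Phi$ preserve $E_q$. The HYM equations $\cF^{0,2}=0=\Omega\lrcorner\cF$ consist of the relations
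\begin{equation}\label{eq:heis}
[Y_1,Y_2]=2Y_3,\qquad [Y_1,Y_3]=0=[Y_2,Y_3]
\end{equation}
and the flow equations
\begin{equation}\label{eq:flow}
\dot Y_\alpha=[\Phi,Y_\alpha]-d_\alpha Y_\alpha,\qquad
\dot\Phi=2\mu(Y)-2n\Phi,\qquad
\mu(Y):=\sum_{\alpha=1}^n[Y_\alpha,Y_\alpha^\dagger].
\end{equation}
Here $n=3$, $(d_1,d_2,d_3)=(1,1,2)$, and the dot denotes $\diff/\diff\tau$. We now derive these equations in a form that applies to other bases as well.

\subsection{Other Sasaki manifolds}\label{sec:general}

Let $G/H$ be a homogeneous Sasaki manifold of dimension $2n+1\ge5$, with $G$ compact, connected and semisimple. It is a circle bundle over a flag manifold $G/L$ \cite{BG}. One has $\mathfrak g_\C=\fl_\C\oplus\fn\oplus\bar\fn$ and $\fh=\fl\cap\ker\eta$, where the space $\fn$ of $(0,1)$-vectors is the nilradical of a parabolic subalgebra.

Choose root vectors $I_{\bar\alpha}\in\fn$, with conjugates $I_\alpha$, such that $\diff\eta=-\im\sum_\alpha\Theta^\alpha\wedge\Theta^{\bar\alpha}$. This means $\eta([I_\alpha,I_{\bar\beta}])=\im\delta_{\alpha\beta}$. The element
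\begin{equation}
I_0:=\frac1{\im n}\sum_\alpha[I_\alpha,I_{\bar\alpha}]
\end{equation}
is central in $\fl$ and satisfies $\eta(I_0)=1$. We define real numbers $d_\alpha$ by $[\im I_0,I_{\bar\alpha}]=d_\alpha I_{\bar\alpha}$. For $X_{1,1}$ one finds $I_0=I_7$ and the values given above.

An invariant connection without radial component is a family of $H$-equivariant linear maps $A_\tau:\mathfrak g\to\mathfrak u(E)$ that extend the representation of $\fh$. Its curvature is $\cF(a,b)=[Aa,Ab]-A[a,b]$ and $\cF(\partial_\tau,a)=\dot Aa$ \cite{KN}. Put $Y_\alpha=AI_{\bar\alpha}$ and $\Phi=\im AI_0$. The $(0,1)$-vectors on the cone are spanned by the $I_{\bar\alpha}$ and by $\bar Z$, where $Z=\frac12(\partial_\tau+\im I_0)$. The condition $\cF(I_{\bar\alpha},I_{\bar\beta})=0$ says that $Y$ is a representation of $\fn$. The remaining HYM equations are
\begin{align*}
0&=2\cF(\bar Z,I_{\bar\alpha})=\dot Y_\alpha-[\Phi,Y_\alpha]+d_\alpha Y_\alpha,\\
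0&=\textstyle\sum_\alpha\cF(I_\alpha,I_{\bar\alpha})+\cF(Z,\bar Z)=\mu(Y)-n\Phi-\tfrac12\dot\Phi ,
\end{align*}
which is (\ref{eq:flow}).

For the round sphere $\mathrm{SU}(n+1)/\mathrm{SU}(n)$ the algebra $\fn$ is abelian and $d_\alpha=(n+1)/n$. The resulting system is the one obtained in \cite[(3.8), (3.9)]{Sp} from the canonical connection of an \emph{arbitrary} Sasaki-Einstein manifold, with $\Phi=-2Y_{n+1}$ in temporal gauge. That case is therefore included in all that follows.

\subsection{The variety of quiver representations}

Let $\fa=\End(E)^H$. We write $K$ for its unitary group, $K^\C$ for its group of units and $\fp$ for its Hermitian elements. For $X_{1,1}$ we have $K=\prod_q\mathrm{U}(k_q)$. Let $V$ be the space of $H$-equivariant linear maps $\fn\to\End E$, written as tuples $W=(W_\alpha)$. The representations of $\fn$ form an affine variety $\cZ\subset V$, which for $X_{1,1}$ is cut out by (\ref{eq:heis}).

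We set $(DW)_\alpha=d_\alpha W_\alpha$ and $d_*=\max|d_\alpha|$. The variety $\cZ$ is invariant under conjugation by $K^\C$ and under $\e^{\tau D}$. We use the inner product $\langle a,b\rangle=\operatorname{Re}\tr a^\dagger b$, summed over $\alpha$ on $V$, so that
\begin{equation}\label{eq:mm}
\langle\psi,\mu(W)\rangle=\langle[\psi,W],W\rangle\qquad\text{for }\psi\in\fp .
\end{equation}
All flags and filtrations of $E$ are understood to consist of $H$-invariant subspaces.

\begin{lemma}\label{lem:nil}
Let $W\in\cZ$. Every $W$-invariant flag can be refined to a flag $0=E^0\subsetneq\dots\subsetneq E^m=E$ with $W_\alpha E^j\subset E^{j-1}$. Moreover, $|W|^4\le k^3|\mu(W)|^2$.
\end{lemma}

\begin{proof}
By Lie's theorem the composition factors of $W$ are characters of $\fn$. The group $H$ permutes this finite set, so $\fh$ annihilates each of them. Hence they vanish. For $X_{1,1}$ this is clear, because $I_{\bar1}$ and $I_{\bar2}$ are charged and $I_{\bar3}$ is a commutator. For the general case see Lemma \ref{lem:kostant}. On every non-zero invariant subquotient the joint kernel of the $W_\alpha$ is therefore non-zero. It is also $H$-invariant, and induction gives the flag.

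Let $\zeta\in\fp$ act as $j$ on the orthogonal complement of $E^{j-1}$ in $E^j$. Then $|\zeta|^2\le k^3$, and $\langle\zeta,\mu(W)\rangle\le-|W|^2$ by (\ref{eq:mm}). The Cauchy-Schwarz inequality gives the estimate.
\end{proof}

\section{Instantons on the metric cone}\label{sec:asym}

An \emph{instanton} is a solution $x=(Y,\Phi):\R\to\cZ\times\fp$ of (\ref{eq:flow}). It is defined for all $0<r<\infty$ and is subject to no further condition. The residual gauge freedom is conjugation by constant elements of $K$. A \emph{cone solution} is a constant instanton $(T,\lambda)$, that is,
\begin{equation}\label{eq:cone}
[\lambda,T_\alpha]=d_\alpha T_\alpha,\qquad \mu(T)=n\lambda .
\end{equation}
Since $T$ determines $\lambda$, we often denote it by $T$ alone.

\subsection{A priori bounds}

\begin{proposition}\label{prop:bound}
For every instanton there is a unique $\Xi\in\fp$ such that, for all $r$,
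\begin{equation}\label{eq:bound}
|Y|^2\le nd_*k^3,\qquad |\Phi-r^{-2n}\Xi|\le2d_*k^3 .
\end{equation}
The Yang-Mills action of the region $r<1$ is finite if and only if $\Xi=0$.
\end{proposition}

\begin{proof}
Put $f=|Y|^2$, $f_0=nd_*k^3$ and $a=4/k^3$. From (\ref{eq:flow}), (\ref{eq:mm}) and Lemma \ref{lem:nil} we obtain
\begin{equation}
\ddot f+2n\dot f=4|\dot Y|^2+4|\mu(Y)|^2-4n\langle DY,Y\rangle\ \ge\ af(f-f_0).
\end{equation}
On the interval $|\tau-\tau_0|<R$ consider
\[
B=f_0+\frac{24R^2+8nR^3}{a\,\big(R^2-(\tau-\tau_0)^2\big)^2}.
\]
Differentiation gives $\ddot B+2n\dot B\le a(B-f_0)^2\le aB(B-f_0)$. Since $B$ diverges at the endpoints, $f-B$ has an interior maximum. The two differential inequalities show that this maximum is not positive. Hence $f(\tau_0)\le B(\tau_0)$, and $R\to\infty$ gives $f\le f_0$.

It follows that $|\mu(Y)|\le2f_0$. Integration of the equation for $\Phi$ yields
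\[
\Phi(\tau)=\e^{-2n\tau}\Xi+2\int_{-\infty}^\tau\e^{2n(\sigma-\tau)}\mu(Y(\sigma))\,\diff\sigma
\]
with a constant $\Xi$, and thus the second bound.

If $\Xi=0$, all fields and their derivatives are bounded, so $|\cF|=O(r^{-2})$ in the cone metric. This is square integrable at the apex because $n\ge2$. If $\Xi\ne0$, the component $\dot\Phi$ gives $|\cF|\ge c\,r^{-2n-2}$ for small $r$, which is not square integrable.
\end{proof}

We call $\Xi$ the \emph{residue}. The rescaled fields $r^{d_\alpha}Y_\alpha$ used in \cite{G16,Sp} tend to zero at the apex. Once equivariance is imposed, they therefore cannot have non-zero limits in a Cartan subalgebra. The only semisimple boundary datum is $\Xi$.

\subsection{Behaviour at infinity}

As observed in \cite{GS} for the canonical connection, (\ref{eq:flow}) is a gradient flow. With the norm $\|x\|^2=2|Y|^2+\frac12|\Phi|^2$ on $V\times\fp$, the potential is
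\begin{equation}
\Psi=\langle\Phi,\mu(Y)\rangle-\langle DY,Y\rangle-\tfrac n2|\Phi|^2,\qquad \dot\Psi=\|\dot x\|^2 .
\end{equation}
Fix a cone solution $(T,\lambda)$, and note that $\Psi(T,\lambda)=-\frac n2|\lambda|^2$. Let
\begin{equation}
\Lambda:=\ad\lambda-D
\end{equation}
act on $V$. It is self-adjoint and $\Lambda T=0$. Choose $0<\gamma<2n$ such that all non-zero eigenvalues of $\Lambda$ have modulus at least $\gamma$.

\begin{lemma}\label{lem:loj}
If $|\Phi-\lambda|\le\gamma/4$, then
$\ \Psi(T,\lambda)-\Psi(Y,\Phi)\le\frac4\gamma|\dot Y|^2+\frac1{8n}|\dot\Phi|^2$.
\end{lemma}

\begin{proof}
Both sides are invariant under conjugation of $(Y,\Phi)$ by $K$. We may therefore assume that $\Phi$ is a point of its $K$-orbit nearest to $\lambda$. Then $\Phi=\lambda+\psi$ with $[\lambda,\psi]=0$ and $|\psi|\le\gamma/4$. Inserting $\mu(Y)=\frac12\dot\Phi+n\Phi$ gives
\[
\Psi+\tfrac n2|\lambda|^2=\langle\Lambda Y,Y\rangle+\tfrac12\langle\psi,\dot\Phi\rangle+\tfrac n2|\psi|^2\ \ge\ \langle\Lambda Y,Y\rangle-\tfrac1{8n}|\dot\Phi|^2 .
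\]
Now $\dot Y=(\Lambda+\ad\psi)Y$, where $\ad\psi$ commutes with $\Lambda$ and has norm at most $\gamma/2$. On a joint eigenspace on which $\Lambda=\ell<0$, the eigenvalue $\ell'$ of $\Lambda+\ad\psi$ satisfies $\ell'^2\ge\ell^2/4\ge\gamma|\ell|/4$. Hence $\langle\Lambda Y,Y\rangle\ge-\frac4\gamma|\dot Y|^2$.
\end{proof}

\begin{proposition}\label{prop:infty}
Every instanton converges exponentially in $\tau$ to a cone solution as $\tau\to\infty$. Each cone solution $(T,\lambda)$ has an open neighbourhood $\mathcal U$ and constants $C,\delta>0$ with the following property. If an instanton tends to $(T,\lambda)$ and $x(\tau_0)\in\mathcal U$, then $\|x(\tau)-(T,\lambda)\|\le C\e^{-\delta(\tau-\tau_0)}$ for $\tau\ge\tau_0$.
\end{proposition}

\begin{proof}
By (\ref{eq:bound}) the trajectory is bounded for $\tau\ge0$. It therefore accumulates at a critical point $(T,\lambda)$ of $\Psi$, with $T\in\cZ$. The function $w=\Psi(T,\lambda)-\Psi(x)$ decreases to zero, and it is positive unless $x$ is constant.

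As long as $|\Phi-\lambda|\le\gamma/4$, Lemma \ref{lem:loj} gives $-\dot w=\|\dot x\|^2\ge2\delta w$, with $\delta$ depending only on $\gamma$ and $n$. Consequently
\[
w(\tau)\le w(\tau_0)\,\e^{-2\delta(\tau-\tau_0)},\qquad \|\dot x\|\le-\sqrt{2/\delta}\;\frac{\diff}{\diff\tau}\sqrt w .
\]
If $x(\tau_0)$ is close enough to $(T,\lambda)$, the second inequality prevents the trajectory from leaving this region. Its length after time $\tau$ is then at most $\sqrt{2w(\tau)/\delta}$. This proves both claims.
\end{proof}

\section{Moduli space of equivariant instantons}\label{sec:moduli}

Let $\cM(T)$ be the set of instantons that tend to $(T,\lambda)$ at infinity, with the topology of locally uniform convergence. Let $K_T\subset K$ be the stabilizer of $T$. By Proposition \ref{prop:infty}, the set of all equivariant instantons modulo equivariant gauge transformations is the disjoint union of the quotients $\cM(T)/K_T$, taken over the $K$-orbits of cone solutions. These orbits are described in Section \ref{sec:stab}. We use the radial variable
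\begin{equation}
t:=\frac1{2n}\,\e^{-2n\tau}\in(0,\infty),
\end{equation}
so that the apex lies at $t=\infty$.

\subsection{Slices and flags}

Let $V_-\subset V$ and $\fa_-\subset\fa$ be the sums of the negative eigenspaces of $\Lambda$ and of $\ad\lambda$, respectively. The unipotent group $N=1+\fa_-$ acts on $T+V_-$ by conjugation. We define the \emph{slice}
\begin{equation}\label{eq:slice}
S_T:=\Big\{W\in\cZ\ :\ W-T\in V_-,\quad\sum_\alpha[T_\alpha^\dagger,W_\alpha-T_\alpha]=0\Big\}.
\end{equation}
It is an affine variety, and $\e^{\tau\Lambda}$ contracts it to $T$ as $\tau\to\infty$. The next lemma is the analogue of a standard property of Slodowy slices \cite{KrN}.

\begin{lemma}\label{lem:slice}
For each $W\in\cZ\cap(T+V_-)$ there is a unique $u\in N$ with $uWu^{-1}\in S_T$. It depends polynomially on $W$.
\end{lemma}

\begin{proof}
The map $z\mapsto[z,T]$ from $\fa$ to $V$ intertwines $\ad\lambda$ and $\Lambda$. If $[\lambda,z]=-cz$ with $c>0$, then
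\[
\sum_\alpha\Big(|[T_\alpha,z]|^2-|[T_\alpha^\dagger,z]|^2\Big)=-\langle[\mu(T),z],z\rangle=nc|z|^2 .
\]
So the map is injective on $\fa_-$. The last condition in (\ref{eq:slice}) says that $W-T$ is orthogonal to $[\fa_-,T]$.

Write $W=T+\sum_cy_c$ and $u=1+\sum_cz_c$, with components of eigenvalue $-c<0$. The component of $uWu^{-1}$ of eigenvalue $-c$ is $[z_c,T]+y_c$ plus a polynomial in the $z_{c'}$ and $y_{c'}$ with $c'<c$. Orthogonality therefore determines the $z_c$ recursively.
\end{proof}

For $\xi\in\fp$ and $a\in\R$, let $F_a(\xi)$ be the sum of the eigenspaces of $\xi$ with eigenvalue at most $a$. The assignment $\xi\mapsto F(\xi)$ is a bijection between $\fp$ and the increasing real filtrations of $E$, that is, the flags with real weights. We set
\begin{equation}
\widetilde S_T:=\big\{(W,\xi)\in S_T\times\fp\ :\ W_\alpha F_a(\xi)\subset F_a(\xi)\ \text{ for all }\alpha,a\big\}.
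\end{equation}

\begin{theorem}\label{thm:main}
For each instanton in $\cM(T)$ there is a unique $g:\R\to K^\C$ such that
\begin{equation}\label{eq:data}
\dot g=\Phi g,\qquad \lim_{\tau\to\infty}g\,\e^{-\tau\lambda}=1,\qquad W:=g^{-1}(\e^{\tau D}Y)\,g\ \text{ is a constant element of }S_T .
\end{equation}
Define $\xi\in\fp$ by
\begin{equation}\label{eq:growth}
F_a(\xi)=\Big\{v\in E\ :\ \limsup_{t\to\infty}\,t^{-1}\ln|gv|\le a\Big\}.
\end{equation}
Then $(Y,\Phi)\mapsto(W,\xi)$ is a $K_T$-equivariant homeomorphism
\begin{equation}
\cM(T)\ \cong\ \widetilde S_T ,
\end{equation}
and the residue $\Xi$ is $K$-conjugate to $-\xi$.
\end{theorem}

In particular, the instantons with finite action near the apex form the contractible affine variety $S_T$. For $X_{1,1}$ and $T=0$, where the connection tends to $I_8e^8$, this is the whole variety $\cZ$.

If the conjugacy class of $\Xi$ is fixed, $F(\xi)$ ranges over a flag manifold of $K^\C$. The corresponding moduli space is a closed subvariety of the product of $S_T$ with that flag manifold. Its projection to $S_T$ is the analogue of the Springer map.

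The rest of this section, together with Appendix \ref{app:cont}, proves the theorem.

\subsection{The real equation}

Let $X$ be the space of positive definite elements $h=g^\dagger g$ of $\fp$, where $g\in K^\C$. We give the tangent vector $2g^\dagger\psi g$, $\psi\in\fp$, the length $|\psi|$. Then $X$ is a complete, simply connected symmetric space of non-positive curvature, with geodesics $s\mapsto g^\dagger\e^{2s\psi}g$. For $v\neq0$ one has
\begin{equation}\label{eq:norms}
\big|\ln|g_1v|-\ln|g_2v|\big|\le\dist(h_1,h_2).
\end{equation}

A curve $h(\tau)$ has a lift $g(\tau)$ for which $\Phi=\dot gg^{-1}$ is Hermitian. It is obtained by solving $\dot g=\frac12gh^{-1}\dot h$, and it is unique up to a constant left factor in $K$. In this frame the velocity of $h$ is $\Phi$ and its covariant acceleration is $\dot\Phi$.

Fix $W\in\cZ$ and put $Y=\e^{-\tau D}gWg^{-1}$. The first equation in (\ref{eq:flow}) then holds identically. The function $U_\tau(h)=|Y|^2$ on $X$ has gradient $2\mu(Y)$ by (\ref{eq:mm}). It is convex, because along a geodesic it is a sum of exponentials with non-negative coefficients. The second equation in (\ref{eq:flow}) becomes
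\begin{equation}\label{eq:real}
\mathcal E(h):=\nabla_\tau\dot h+2n\dot h-\operatorname{grad}U_\tau(h)=0 .
\end{equation}
This is the Euler-Lagrange equation of $\int\e^{2n\tau}\big(\frac12|\dot h|^2+U_\tau(h)\big)\diff\tau$. The Lagrangian is coercive and $X$ is complete. By the direct method, (\ref{eq:real}) therefore has a smooth solution on any compact interval with prescribed boundary values.

\begin{lemma}\label{lem:comp}
Let $h_1,h_2$ be curves on a compact interval with $|\mathcal E(h_1)|+|\mathcal E(h_2)|\le\epsilon$. Let $b\ge0$ satisfy $\ddot b+2n\dot b\le-\epsilon$. If $\dist(h_1,h_2)\le b$ at the endpoints, then this holds throughout. The distance between two solutions of (\ref{eq:real}) is a convex function of $t$.
\end{lemma}

\begin{proof}
Where $\varrho=\dist(h_1,h_2)$ is positive, let $v_1,v_2$ be the unit tangents at the ends of the geodesic from $h_1$ to $h_2$. The distance function is convex on $X\times X$, so
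\[
\ddot\varrho+2n\dot\varrho\ \ge\ \langle\nabla_\tau\dot h_2+2n\dot h_2,v_2\rangle-\langle\nabla_\tau\dot h_1+2n\dot h_1,v_1\rangle\ \ge\ -\epsilon .
\]
The second step uses the convexity of $U_\tau$. Since $\partial_\tau^2+2n\partial_\tau=(2nt)^2\partial_t^2$, the function $\varrho-b$ is convex in $t$ wherever $\varrho>0$. Both claims follow.
\end{proof}

We will use the following consequence. Let $h$ solve (\ref{eq:real}) on $[\tau_1,\tau_0]$, with $|\mu(Y)|\le m$. Let $c$ be the geodesic, parametrized affinely in $t$, that agrees with $h$ at both ends. It solves (\ref{eq:real}) for $W=0$, while $h$ solves that equation up to an error $2m$. Lemma \ref{lem:comp} with $b=\frac mn(\tau_0-\tau)$ gives
\begin{equation}\label{eq:chord}
\dist(h,c)\le\frac mn(\tau_0-\tau),\qquad\text{and hence}\qquad|\dot h(\tau_0)-\dot c(\tau_0)|\le\frac mn .
\end{equation}

\subsection{From instantons to algebraic data}

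\paragraph{The representation $W$.}
Take an instanton in $\cM(T)$. By Proposition \ref{prop:infty}, $\Phi-\lambda$ is integrable at infinity. Lemma \ref{lem:ode}(a) then provides a solution of $\dot g=\Phi g$ with $p:=g\e^{-\tau\lambda}\to1$. Any other such solution is $gu$ with a constant $u$ satisfying $\e^{\tau\lambda}u\e^{-\tau\lambda}\to1$, that is, $u\in N$.

The element $W=g^{-1}(\e^{\tau D}Y)g$ of $\cZ$ is constant by (\ref{eq:flow}). Since $\e^{\tau\Lambda}W=p^{-1}Yp\to T$, it lies in $T+V_-$. By Lemma \ref{lem:slice}, exactly one choice of $g$ satisfies (\ref{eq:data}). For $h=g^\dagger g$ we have
\begin{equation}\label{eq:bcinf}
\dist(h,\e^{2\tau\lambda})\to0\qquad\text{as }\tau\to\infty .
\end{equation}

\paragraph{The filtration.}
By Proposition \ref{prop:bound}, the estimate (\ref{eq:chord}) holds on every interval with the same $m$. Fix $\tau_0$ and let $\tau_1\to-\infty$. The velocities $\dot c(\tau_0)$ are bounded, so a subsequence of the geodesics converges to a ray
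\[
c=g(\tau_0)^\dagger\,\e^{2(t-t_0)\xi_0}\,g(\tau_0),\qquad \big|\xi_0+\e^{2n\tau_0}\Phi(\tau_0)\big|\le\frac mn\,\e^{2n\tau_0},
\]
with $\dist(h,c)=O(|\tau|)=O(\ln t)$. By (\ref{eq:norms}), the right-hand side of (\ref{eq:growth}) equals $g(\tau_0)^{-1}F_a(\xi_0)$. So $\xi$ is well defined.

The eigenspaces of $\xi$ and $\xi_0$ are isomorphic $H$-modules, whence $\xi_0=u\xi u^{-1}$ for some $u\in K$. Letting $\tau_0\to-\infty$ in the estimate for $\xi_0$ shows that $-\Xi$ lies in the $K$-orbit of $\xi$.

Furthermore $c=q^\dagger\e^{2t\xi}q$, where $q=\e^{-t_0\xi}u^{-1}g(\tau_0)$ preserves $F(\xi)$. Thus $\e^{t\xi}q^{\pm1}\e^{-t\xi}$ is bounded for $t\ge0$, and
\begin{equation}\label{eq:bcapex}
\dist(h,\e^{2t\xi})=O(\ln t)\qquad\text{as }t\to\infty .
\end{equation}
Finally,
\begin{equation}\label{eq:gW}
|gW_\alpha v|=\e^{d_\alpha\tau}|Y_\alpha gv|\le C\e^{d_\alpha\tau}|gv| .
\end{equation}
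The factor $\e^{d_\alpha\tau}$ is a power of $t$ up to a constant, so $W$ preserves $F(\xi)$. Hence $(W,\xi)\in\widetilde S_T$. The construction is clearly $K_T$-equivariant.

\paragraph{Injectivity.}
Suppose that two instantons have the same data. Then $\dist(h_1,h_2)$ is convex in $t$ by Lemma \ref{lem:comp}. It is $O(\ln t)$ at $t=\infty$ by (\ref{eq:bcapex}), and therefore non-increasing. It tends to zero at $t=0$ by (\ref{eq:bcinf}), so it vanishes identically. Thus $g_1=ug_2$ with a constant $u\in K$, and (\ref{eq:data}) gives $u=1$.

\subsection{From algebraic data to instantons}\label{sec:exist}

Let $(W,\xi)\in\widetilde S_T$. We construct an approximate solution and then correct it.

\paragraph{Approximate solution.}
Refine $F(\xi)$ to a flag $E^j$ as in Lemma \ref{lem:nil}. Let $\zeta$ act as $jd_*$ on the orthogonal complement of $E^{j-1}$ in $E^j$. Then $[\zeta,\xi]=0$, and $W$ has components only in joint eigenspaces on which $\ad\xi\le0$ and $\ad\zeta\le-d_*$. Put
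\begin{equation}
h_0=\e^{2\ell(\tau)},\qquad
\ell(\tau)=\begin{cases}t\xi-\tau\zeta&\text{for }\tau\le0,\\ \tau\lambda&\text{for }\tau\ge1,\end{cases}
\end{equation}
where the two expressions for $\ell$ are joined on $[0,1]$ by a fixed cut-off function.

For $\tau\le0$ the fields of $h_0$ satisfy $|Y|\le|W|$ and $\dot\Phi+2n\Phi=-2n\zeta$. For $\tau\ge1$ they are $\Phi=\lambda$ and $Y=\e^{\tau\Lambda}W=T+O(\e^{-\gamma\tau})$. Using (\ref{eq:cone}), we obtain
\[
|\mathcal E(h_0)|\le\epsilon(\tau):=C\min(1,\e^{-\gamma\tau}).
\]
The function
\begin{equation}
b(\tau)=\int_\tau^\infty\diff\sigma\int_{-\infty}^\sigma\diff\sigma'\ \e^{2n(\sigma'-\sigma)}\epsilon(\sigma')
\end{equation}
is positive and solves $\ddot b+2n\dot b=-\epsilon$. It is $O(\e^{-\gamma\tau})$ at $+\infty$ and $O(|\tau|)$ at $-\infty$.

\paragraph{Exact solution.}
Let $h_R$ solve (\ref{eq:real}) on $[-R,R]$ and agree with $h_0$ at the endpoints. Lemma \ref{lem:comp} gives $\dist(h_R,h_0)\le b$. On a fixed compact interval the $h_R$ thus remain in a compact set. Their velocities are bounded by (\ref{eq:chord}), and their accelerations by (\ref{eq:real}). As $R\to\infty$, a subsequence converges to a solution $h$ on $\R$ with
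\begin{equation}\label{eq:close}
\dist(h,h_0)\le b .
\end{equation}
A lift $g$ of $h$ defines an instanton $(Y,\Phi)$.

\paragraph{Boundary values.}
Put $p=g\e^{-\tau\lambda}$ and $q=p^\dagger p-1$. By (\ref{eq:close}) we have $q=O(\e^{-\gamma\tau})$ as $\tau\to\infty$. Since $\dot p=\Phi p-p\lambda$, and since $\Phi$ and $\dot\Phi$ are bounded for $\tau\ge0$ by Proposition \ref{prop:bound}, $\ddot q$ is bounded. Taylor's formula with step $\e^{-\gamma\tau/2}$ then gives $\dot q=O(\e^{-\gamma\tau/2})$. As $\Phi$ is Hermitian,
\[
p^\dagger\dot p=\tfrac12\big(\dot q+[\lambda,q]\big).
\]
So $\dot p=O(\e^{-\gamma\tau/2})$, and $p$ converges to an element of $K$. Changing the lift by the inverse of this element, we arrange that
\begin{equation}\label{eq:p}
|p-1|+|\dot p|\le C\e^{-\gamma\tau/2}\qquad\text{for }\tau\ge1 .
\end{equation}
Then $\Phi=(\dot p+p\lambda)p^{-1}\to\lambda$ and $Y=p(\e^{\tau\Lambda}W)p^{-1}\to T$. The instanton therefore lies in $\cM(T)$, and $g$ satisfies (\ref{eq:data}) with the given $W$. By (\ref{eq:close}) and (\ref{eq:norms}), its filtration (\ref{eq:growth}) is $F(\xi)$.

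This proves that the map in Theorem \ref{thm:main} is bijective. Its continuity in both directions is shown in Appendix \ref{app:cont}.

\section{Limits at the apex and adjoint orbits}\label{sec:apex}

\subsection{Cone solutions and optimal filtrations}\label{sec:stab}

A \emph{graded representation} is a pair $(W,\zeta)\in\cZ\times\fp$ with $[\zeta,W_\alpha]=-d_\alpha W_\alpha$. It is \emph{semistable} if $\tr\zeta=0$ and $\tr(\zeta|_{E'})\le0$ for every subspace $E'$ invariant under $H$, $\zeta$ and $W$. It is \emph{stable} if in addition the inequality is strict for $0\ne E'\ne E$, and \emph{polystable} if it is a direct sum of stable ones.

Graded representations are representations of a quiver whose vertices are pairs of an eigenvalue of $\zeta$ and an irreducible $H$-type. With $\zeta=-\lambda$, the second equation in (\ref{eq:cone}) is the moment map equation of this quiver. We use two results of King \cite{King}.\footnote{King works with integral parameters, which is no restriction here. The $d_\alpha$ lie in $\mathbb Qd_*$, because $\eta$ is proportional to an integral weight. Each class of eigenvalues of $\zeta$ modulo $\mathbb Qd_*$ spans a direct summand. For a semistable representation or a cone solution, $\zeta$ is traceless on that summand. Hence all eigenvalues of $\zeta$ lie in $\mathbb Qd_*$.}
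\begin{itemize}
\item[(K1)] The map $(T,\lambda)\mapsto(T,-\lambda)$ induces a bijection between $K$-orbits of cone solutions and isomorphism classes of polystable graded representations.
\item[(K2)] If a polystable graded representation is a limit of graded representations isomorphic to a fixed one, then the latter is semistable, and the limit is isomorphic to the sum of its stable Jordan-H\"older factors.
\end{itemize}

We call a real filtration $F$ \emph{admissible} for $W$ if $W_\alpha F_a\subset F_{a-d_\alpha}$ for all $\alpha$ and $a$. It then defines a graded representation $\gr_FW$, in which $\zeta$ acts as $a$ on $\gr_aE=F_a/F_{<a}$. The norm of $F$ is given by $|F|^2=\sum_aa^2\dim\gr_aE$. Minimizing it is the optimization problem of Kempf and Hesselink \cite{Kempf,Hes}, whose relation to semistability goes back to Kirwan and Ness \cite{Kir,Ness}.

\begin{theorem}\label{thm:apex}
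Consider the instanton with data $(W,0)\in\widetilde S_T$. There is exactly one admissible filtration $F$ for which $\gr_FW$ is semistable, and it is the unique admissible filtration of least norm. As $r\to0$ the instanton converges to a cone solution $T_-$, which is isomorphic to the sum of the stable Jordan-H\"older factors of $\gr_FW$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:bound}, the instanton is a bounded trajectory of a polynomial gradient flow. By \L ojasiewicz's theorem \cite{Loj} it converges to a critical point $(T_-,\lambda_-)$ as $\sigma=-\tau\to\infty$. Let
\[
F_a=\Big\{v\in E\ :\ \limsup_{\sigma\to\infty}\sigma^{-1}\ln|gv|\le a\Big\}.
\]
This filtration is admissible by (\ref{eq:gW}). Since $\diff g/\diff\sigma=(-\lambda_-+o(1))g$, Lemma \ref{lem:ode}(b) gives $gF\to F(-\lambda_-)$. Choose $u(\sigma)\in K$ with $u\to1$ and $ugF=F(-\lambda_-)$.

The filtration $F(-\lambda_-)$ is then admissible for $uYu^{-1}$. The associated graded representation is the component of $uYu^{-1}$ in $\ker(\ad\lambda_--D)$, and it converges to $T_-$. It is also isomorphic to $\gr_FW$, because on a graded representation $\e^{-\tau D}$ acts as conjugation by $\e^{\tau\zeta}$. By (K1) and (K2), $\gr_FW$ is semistable and has the stated Jordan-H\"older factors.

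Now let $F$ be any admissible filtration with $\gr_FW$ semistable, and let $F'$ be another admissible filtration. Choose a common splitting $E=\bigoplus E_{a,a'}$ by $H$-modules, with dimensions $k_{a,a'}$. For every $c$, the sum of the $E_{a,a'}$ with $a'-a\le c$ is a graded subrepresentation of $\gr_FW$. Hence
\[
\sum_{a'-a\le c}a\,k_{a,a'}\le0,
\]
with equality for large $|c|$. Integration over $c$ gives $\sum a(a'-a)k_{a,a'}\ge0$, and so
\[
|F'|^2\ \ge\ |F|^2+\sum(a'-a)^2k_{a,a'} .
\]
Thus $F$ is the unique admissible filtration of least norm.
\end{proof}

Let $\cM(T_-,T)\subset\cM(T)$ consist of the instantons whose limit at the apex is $K$-conjugate to $T_-$. Let $\mathcal N(T_-)$ be the set of $W\in\cZ$ that have an admissible filtration with $\gr_FW$ semistable and with Jordan-H\"older factors summing to $T_-$. Theorems \ref{thm:main} and \ref{thm:apex} give
\begin{equation}\label{eq:kron}
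\cM(T_-,T)\ \cong\ \mathcal N(T_-)\cap S_T
\end{equation}
for every pair of cone solutions. This is the higher-dimensional form of Kronheimer's theorem \cite{KrN}.

\subsection{Flat limits}

Suppose that the action of $H$ on $E$ extends to a unitary representation $\rho$ of $G$, as in the examples of \cite{G16}. Then $T^\rho_\alpha=\rho(I_{\bar\alpha})$ and $\lambda=\rho(\im I_0)$ form a cone solution, namely the flat connection. Let $\cO_\rho\subset\cZ$ be the orbit of $T^\rho$ under conjugation by $K^\C$.

\begin{corollary}\label{cor:orbit}
The orbit $\cO_\rho$ is open in $\cZ$, and $\cM(T^\rho,T)\cong\cO_\rho\cap S_T$ for every cone solution $T$. The slice $S_{T^\rho}$ is a single point.
\end{corollary}

\begin{proof}
We use the rigidity argument of \cite{NR}. Tangent vectors to $\cZ$ at $T^\rho$ are $H$-invariant 1-cocycles of $\fn$ with values in $\End E$. By Lemma \ref{lem:kostant} and averaging over $H$, they lie in $[\fa,T^\rho]$, the tangent space of the orbit. So the orbit is open. It is invariant under $\e^{\tau D}$ because $\e^{\tau D}T^\rho=\e^{\tau\lambda}T^\rho\e^{-\tau\lambda}$.

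If an instanton tends to a conjugate of $T^\rho$ at either end, then $Y(\tau)\in\cO_\rho$ for some $\tau$, and hence $W\in\cO_\rho$. Conversely, $\cO_\rho\subset\mathcal N(T^\rho)$, since $F(-\lambda)$ is admissible for $T^\rho$ and its graded representation is $T^\rho$. This proves the formula.

It also shows that an instanton in $\cM(T^\rho)$ with $\Xi=0$ has conjugate limits at its two ends. Then $\Psi$ is constant along it, so the instanton is constant.
\end{proof}

For the equations of \cite{Sp,GS} and $T=0$, the corollary identifies the moduli space with the \emph{whole} orbit of the commuting nilpotent tuple $T^\rho$ under the group that preserves equivariance. For $X_{1,1}$ and $T=0$ it gives the orbit of the Heisenberg triple $T^\rho$.

\subsection{Examples on $X_{1,1}$}

\paragraph{Fundamental representation $\underline{\mathbf 3}$.}
Here $E=E_2\oplus E_{-1}=\C\oplus\C^2$. The field $W_1$ is a row vector $a:\C^2\to\C$, and $W_2$ is a column vector $b:\C\to\C^2$. Then $2W_3=\diag(ab,-ba)$, and the remaining relations in (\ref{eq:heis}) read $(ab)a=0=(ab)b$. Therefore
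\begin{equation}
\cZ=\{a_1b_1+a_2b_2=0\}\subset\C^4
\end{equation}
is the conifold. It consists of four $K^\C$-orbits, according to which of $a$ and $b$ vanish. By the uniqueness in Theorem \ref{thm:apex} and (K1), each orbit contains at most one cone solution up to $K$. The four cone solutions are $0$, the flat solution $T^\rho$, and
\[
T^a=\big(\sqrt{3/2}\,e_{13},\,0,\,0\big),\qquad T^b=\big(0,\,\sqrt{3/2}\,e_{21},\,0\big),
\]
with $\lambda=\diag(\frac12,0,-\frac12)$ and $\lambda=\diag(-\frac12,\frac12,0)$, respectively.

For $T^a$ one has $\fa_-=\C e_{32}$, and (\ref{eq:slice}) reduces to $a=(0,\sqrt{3/2})$ and $b=(b_1,0)^{\mathrm T}$. The case of $T^b$ is analogous. The complete list of instantons with finite action near the apex is as follows.
\begin{center}
\begin{tabular}{c|c|l}
limit at infinity & moduli space & limit at the apex\\ \hline
$0$ & conifold & $0$ if $a=b=0$; \ $T^a$ if $a\ne0=b$; \ $T^b$ if $a=0\ne b$; \ flat otherwise\\
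$T^a$ or $T^b$ & $\C$ & the same cone solution at the origin; \ flat otherwise\\
$T^\rho$ & point & flat
\end{tabular}
\end{center}

Now take $T=0$ and a non-zero residue. Let $\xi$ have the eigenvalue $\xi_0$ on $E_2$ and the eigenvalues $\xi_1<\xi_2$ on $E_{-1}$. The flag is specified by a line $l\subset\C^2$. If $\xi_1<\xi_0<\xi_2$, its invariance means $b\in l$ and $a|_l=0$. The moduli space is then the total space of
\[
\cO(-1)\oplus\cO(-1)\longrightarrow\C P^1,
\]
a small resolution of the conifold. If $\xi_0<\xi_1$ the condition is $b=0$, and if $\xi_0>\xi_2$ it is $a=0$. In both cases one obtains $\C^2\times\C P^1$.

\paragraph{Representations $\underline{\mathbf 6}$ and $\underline{\mathbf 8}$.}
The stabilizer of $T^\rho$ in $\fa$ is spanned by the highest weight vectors of $E\otimes E^*$ with charge zero. These belong to the summands with Dynkin labels $(p,p)$. If $\nu$ is the number of such summands, counted with multiplicity, Corollary \ref{cor:orbit} gives
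\begin{equation}
\dim_\C\cM(T^\rho,0)=\sum_qk_q^2-\nu .
\end{equation}
For $\underline{\mathbf 6}$ the ranks $k_q$ are $(1,2,3)$ and $E\otimes E^*=\mathbf 1\oplus\mathbf 8\oplus\mathbf{27}$, so the dimension is $14-3=11$. For $\underline{\mathbf 8}$ the ranks are $(2,4,2)$ and $E\otimes E^*=\mathbf 1\oplus\mathbf 8\oplus\mathbf 8\oplus\mathbf{10}\oplus\overline{\mathbf{10}}\oplus\mathbf{27}$, so the dimension is $24-4=20$.

\section{Summary and conclusions}

We have reduced the equivariant HYM equations on the cone over $X_{1,1}$ to finite-dimensional algebra. An instanton is specified by a polystable graded representation $T$, which is its limit at infinity, a point $W$ of the slice $S_T$, and a weighted flag of subrepresentations of $W$. Every such choice occurs, and it is unique up to the action of $K$. The Heisenberg relation, which stood in the way of an orbit description in \cite{G16}, enters only through the variety $\cZ$. The instantons that interpolate between the flat connection and $I_8e^8$ form a single adjoint orbit. The same statements hold on the cones over the other homogeneous Sasaki manifolds of Section \ref{sec:general}, and for the canonical ansatz on any Sasaki-Einstein manifold of dimension at least five.

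Our results concern unitary gauge groups and rely on the equivariance condition, without which the Higgs fields need not be nilpotent. For non-zero residue we have determined the leading singularity at the apex, but not the bounded terms that follow it. The identification of the moduli spaces is a homeomorphism, and we have not studied metrics on them.

\appendix
\section{Appendix}

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:kostant}
In the setting of Section \ref{sec:general}, let $M$ be a finite-dimensional $G$-module. Then $H^1(\fn,M)$ contains no non-zero $\fh$-invariant vector. In particular, taking $M=\C$, the algebra $\fn$ has no non-zero $\fh$-invariant character.
\end{lemma}

\begin{proof}
Choose positive roots that include those of $\fn$, and let $\Delta_1$ be the set of simple roots belonging to $\fn$. The weight $\varpi=-\im\eta$ is positive on the coroots of $\Delta_1$ and zero on the other simple coroots. Since $\fh=\fl\cap\ker\eta$ is an ideal of $\fl$, an irreducible $\fl$-module with an $\fh$-invariant vector is one-dimensional, and its weight is a multiple of $\varpi$.

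We may assume that $M$ is irreducible, with highest weight $\kappa$. By Kostant's theorem \cite{Kos}, $H^1(\fn,M)$ is the sum over $\beta\in\Delta_1$ of the irreducible $\fl$-modules with highest weights
\[
\chi=\kappa-\big(\kappa(\beta^\vee)+1\big)\beta .
\]
The weight $\chi$ is negative on $\beta^\vee$, non-negative on the other simple coroots, and positive on the neighbours of $\beta$ in the Dynkin diagram. If it were a multiple of $\varpi$, it would be a negative multiple. Then $\beta$ would have no neighbours and $\Delta_1=\{\beta\}$. This forces $n=1$, which we have excluded.
\end{proof}

\subsection{Linear equations with asymptotically constant coefficients}

The following facts are due to Levinson and Perron; see \cite{Cop}. We include the proofs in the form that we need.

\begin{lemma}\label{lem:ode}
(a) Let $R:[\tau_1,\infty)\to\fa$ be continuous with $\int|R|\le\frac14$. Then $\dot g=(\lambda+R)g$ has a solution $g=(1+q)\e^{\tau\lambda}$ in $K^\C$ with $|q|\le\frac13$ and $q\to0$.

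(b) Let $g(\sigma)$ be an invertible solution of $g'=(A+R)g$, where $A\in\fp$ and $R(\sigma)\to0$ as $\sigma\to\infty$. Put $F_a=\{v:\limsup\sigma^{-1}\ln|gv|\le a\}$. Then $g(\sigma)F_a\to F_a(A)$ for every $a$.
\end{lemma}

\begin{proof}
(a) Let $\Pi$ be the orthogonal projection of $\fa$ onto $\fa_-$. It suffices to solve
\[
q(\tau)=\int_{\tau_1}^\tau\e^{(\tau-\sigma)\ad\lambda}\,\Pi\big(R(1+q)\big)\diff\sigma-\int_\tau^\infty\e^{(\tau-\sigma)\ad\lambda}(1-\Pi)\big(R(1+q)\big)\diff\sigma .
\]
Both kernels have norm at most one. The right-hand side is therefore a contraction of the set of continuous functions with $\sup|q|\le\frac13$. The fixed point tends to zero by dominated convergence.

(b) Let $c$ not be an eigenvalue of $A$, and let $P$ be the orthogonal projection onto $F_c(A)$. The bounded solutions of $y'=(A-c+R)y$ on $[\sigma_0,\infty)$ are the bounded solutions of
\[
y(\sigma)=\e^{(\sigma-\sigma_0)(A-c)}w+\int_{\sigma_0}^\sigma\e^{(\sigma-s)(A-c)}PRy\,\diff s-\int_\sigma^\infty\e^{(\sigma-s)(A-c)}(1-P)Ry\,\diff s
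\]
with $w\in F_c(A)$. For large $\sigma_0$ this is again a contraction. Hence $g(\sigma_0)$ maps the space $\{v:gv=O(\e^{c\sigma})\}$ onto a graph over $F_c(A)$, with slope $O(\sup_{\sigma\ge\sigma_0}|R|)$. For $c$ slightly larger than $a$ these spaces are nested and have equal dimension, so they all coincide with $F_a$.
\end{proof}

\subsection{Continuity of the correspondence}\label{app:cont}

Let $(W_j,\xi_j)\to(W,\xi)$ in $\widetilde S_T$. The matrices $\zeta$ of Section \ref{sec:exist} are uniformly bounded, and $|\Xi_j|=|\xi_j|$. So the constants in (\ref{eq:close}) and (\ref{eq:p}) can be chosen independently of $j$, and the instantons $x_j$ and the $g_j^{\pm1}$ are locally uniformly bounded. By the differential equations, every subsequence has a locally uniformly convergent subsequence. Its limit satisfies (\ref{eq:p}), the relation $Y=\e^{-\tau D}gWg^{-1}$ and the estimate (\ref{eq:bcapex}). It is therefore the instanton with data $(W,\xi)$. Hence the map $\widetilde S_T\to\cM(T)$ is continuous.

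Conversely, let $x_j\to x$ in $\cM(T)$. Choose $\tau_0$ with $x(\tau_0)\in\mathcal U$. By Proposition \ref{prop:infty} there is a $\tau_1$ such that $\int_{\tau_1}^\infty|\Phi_j-\lambda|\le\frac14$ for all large $j$. Lemma \ref{lem:ode}(a) gives solutions $g_j$ with $g_j(\tau_1)^{\pm1}$ bounded. The corresponding points of $T+V_-$ are bounded, and by Lemma \ref{lem:slice} so are the $W_j\in S_T$. Moreover, $|\xi_j|=|\Xi_j|\le|\Phi_j(0)|+2d_*k^3$.

The set $\widetilde S_T$ is closed, because $F_a(\xi)$ depends continuously on $\xi$ whenever $a$ is not an eigenvalue. So every accumulation point of $(W_j,\xi_j)$ lies in $\widetilde S_T$, and by the first part it equals the data of $x$. This completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{99}
\footnotesize

\bibitem{CDFN} E.~Corrigan, C.~Devchand, D.B.~Fairlie, and J.~Nuyts, ``First-order equations for gauge fields in spaces of dimension greater than four'', Nucl. Phys. B {\bf 214} (1983) 452.

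\bibitem{HN} D.~Harland and C.~N\"olle, ``Instantons and Killing spinors'', JHEP {\bf 03} (2012) 082, [arXiv:1109.3552].

\bibitem{AGP} L.~\'Alvarez-C\'onsul and O.~Garc\'ia-Prada, ``Dimensional reduction and quiver bundles'', J. Reine Angew. Math. {\bf 556} (2003) 1.

\bibitem{LPS} O.~Lechtenfeld, A.D.~Popov, and R.J.~Szabo, ``Sasakian quiver gauge theories and instantons on Calabi-Yau cones'', arXiv:1412.4409.

\bibitem{LPSS} O.~Lechtenfeld, A.D.~Popov, M.~Sperling, and R.J.~Szabo, ``Sasakian quiver gauge theories and instantons on cones over lens 5-spaces'', Nucl. Phys. B {\bf 899} (2015) 848, [arXiv:1506.02786].

\bibitem{T11} J.C.~Geipel, O.~Lechtenfeld, A.D.~Popov, and R.J.~Szabo, ``Sasakian quiver gauge theories and instantons on the conifold'', arXiv:1601.05719.

\bibitem{S7} J.C.~Geipel, O.~Lechtenfeld, A.D.~Popov, and R.J.~Szabo, ``Sasakian quiver gauge theories and instantons on cones over round and squashed seven-spheres'', arXiv:1706.07383.

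\bibitem{G16} J.C.~Geipel, ``Sasakian quiver gauge theory on the Aloff-Wallach space $X_{1,1}$'', arXiv:1605.03521.

\bibitem{Don} S.K.~Donaldson, ``Nahm's equations and the classification of monopoles'', Commun. Math. Phys. {\bf 96} (1984) 387.

\bibitem{KrN} P.B.~Kronheimer, ``Instantons and the geometry of the nilpotent variety'', J. Diff. Geom. {\bf 32} (1990) 473.

\bibitem{KrS} P.B.~Kronheimer, ``A hyper-K\"ahlerian structure on coadjoint orbits of a semisimple complex group'', J. London Math. Soc. {\bf 42} (1990) 193.

\bibitem{Biq} O.~Biquard, ``Sur les \'equations de Nahm et la structure de Poisson des alg\`ebres de Lie semi-simples complexes'', Math. Ann. {\bf 304} (1996) 253.

\bibitem{Kov} A.G.~Kovalev, ``Nahm's equations and complex adjoint orbits'', Quart. J. Math. {\bf 47} (1996) 41.

\bibitem{AB} M.~Atiyah and R.~Bielawski, ``Nahm's equations, configuration spaces and flag manifolds'', arXiv:math/0110112.

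\bibitem{Sp} M.~Sperling, ``Instantons on Calabi-Yau cones'', Nucl. Phys. B {\bf 901} (2015) 354, [arXiv:1505.01755].

\bibitem{IP} T.A.~Ivanova and A.D.~Popov, ``Instantons on special holonomy manifolds'', Phys. Rev. D {\bf 85} (2012) 105012, [arXiv:1203.2657].

\bibitem{GS} J.C.~Geipel and M.~Sperling, ``Instantons on Calabi-Yau and hyper-K\"ahler cones'', arXiv:1709.01944.

\bibitem{AMW} I.~Alonso, J.~Madnick, and E.A.~Windes, ``Gauge theory on $T^*\C P^2$: explicit Sp(2)-instantons, HYM connections, and Spin(7)-instantons'', arXiv:2508.17119.

\bibitem{Kel} J.B.~Keller, ``On solutions of $\Delta u=f(u)$'', Commun. Pure Appl. Math. {\bf 10} (1957) 503.

\bibitem{Oss} R.~Osserman, ``On the inequality $\Delta u\ge f(u)$'', Pacific J. Math. {\bf 7} (1957) 1641.

\bibitem{CS1} X.~Chen and S.~Sun, ``Singularities of Hermitian-Yang-Mills connections and Harder-Narasimhan-Seshadri filtrations'', arXiv:1707.08314.

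\bibitem{CS2} X.~Chen and S.~Sun, ``Reflexive sheaves, Hermitian-Yang-Mills connections, and tangent cones'', arXiv:1912.09561.

\bibitem{HILP} A.S.~Haupt, T.A.~Ivanova, O.~Lechtenfeld, and A.D.~Popov, ``Chern-Simons flows on Aloff-Wallach spaces and Spin(7) instantons'', Phys. Rev. D {\bf 83} (2011) 105028, [arXiv:1104.5231].

\bibitem{BG} C.P.~Boyer and K.~Galicki, {\sl Sasakian Geometry} (Oxford University Press, 2008).

\bibitem{KN} S.~Kobayashi and K.~Nomizu, {\sl Foundations of Differential Geometry}, Volume 1 (Interscience, 1963).

\bibitem{King} A.D.~King, ``Moduli of representations of finite dimensional algebras'', Quart. J. Math. {\bf 45} (1994) 515.

\bibitem{Kempf} G.R.~Kempf, ``Instability in invariant theory'', Ann. Math. {\bf 108} (1978) 299.

\bibitem{Hes} W.H.~Hesselink, ``Desingularizations of varieties of nullforms'', Invent. Math. {\bf 55} (1979) 141.

\bibitem{Kir} F.C.~Kirwan, {\sl Cohomology of Quotients in Symplectic and Algebraic Geometry} (Princeton University Press, 1984).

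\bibitem{Ness} L.~Ness, ``A stratification of the null cone via the moment map'', Amer. J. Math. {\bf 106} (1984) 1281.

\bibitem{Loj} S.~\L ojasiewicz, ``Sur les trajectoires du gradient d'une fonction analytique'', Seminari di Geometria 1982--1983 (Universit\`a di Bologna, 1984) 115.

\bibitem{NR} A.~Nijenhuis and R.W.~Richardson, ``Deformations of homomorphisms of Lie groups and Lie algebras'', Bull. Amer. Math. Soc. {\bf 73} (1967) 175.

\bibitem{Kos} B.~Kostant, ``Lie algebra cohomology and the generalized Borel-Weil theorem'', Ann. Math. {\bf 74} (1961) 329.

\bibitem{Cop} W.A.~Coppel, {\sl Stability and Asymptotic Behavior of Differential Equations} (Heath, 1965).

\end{thebibliography}
\end{document}
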